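\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\kp}{\kappa}
\newcommand{\ld}{\lambda}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Rc}{Ric}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{mainone}{Main Theorem 1}
\newtheorem*{maintwo}{Main Theorem 2}

\begin{document}

\title{Spectral bounds on orbifold isotropy via tube volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Math. Classification:} 58J50 \ 53C20}

\maketitle

\section*{Introduction}

A lower bound on curvature allows one to read topological information from the
Laplace spectrum. For orbifolds, two basic questions concern the singular set:
How large can an isotropy group be? How many isolated singular points can there
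be? Stanhope \cite{Sta} answered both. Our purpose is to give a short proof of
her two theorems in which no triangle comparison is used. All orbifolds are
closed and connected. They need not be orientable.

Sections \ref{background} through \ref{spectral} fix notation and collect the
standard facts that we need. The theorems below are proved in Sections
\ref{diameter} and \ref{isolated}, respectively.

\begin{mainone}
Fix $\kp\in\R$, and let $\cs$ be a family of isospectral Riemannian orbifolds
with $\Rc\ge(n-1)\kp$. The isotropy groups occurring in members of $\cs$ fall
into finitely many isomorphism classes.
\end{mainone}

\begin{maintwo}
Fix $\kp\in\R$, and let $O$ be a Riemannian orbifold with sectional curvature at
least $\kp$ whose singular points are all isolated. The number of singular points
of $O$ is at most a constant determined by $Spec(O)$ and $\kp$.
\end{maintwo}

The argument has two steps. The first bounds the size of an $\ve$-separated set
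by a count of eigenvalues. This yields a diameter bound, as in the work of
Brooks, Perry and Petersen \cite{BPP}, and Main Theorem 1 then follows by volume
comparison exactly as in \cite{Sta}. The only change here is that the orbifold
version of Cheng's Theorem is replaced by cut-off distance functions, a classical
device (see \cite{LM}, for example).

The main simplification is in the second step. We observe that a segment joining
two isolated singular points behaves like a closed geodesic: every shortest path
to it meets it at a right angle, \emph{even at its endpoints}. So its normal tube
fills the orbifold up to a null set. If the sectional curvature is at least $-1$
and the diameter is at most $D$, this gives
\[
\vol O\le \omega_{n-1}(\sinh D)^{n-1}\,d(p,q)
\]
for any two singular points $p\ne q$, where $\omega_k$ is the volume of the unit
ball in $\R^k$. The singular points are therefore separated, and the first step
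counts them. The model for this inequality is the proof by Heintze and Karcher
\cite{HK} of Cheeger's lower bound \cite{Che} for the length of a closed
geodesic. A related estimate, for the length of a singular component of a cone
$3$-manifold, appears in \cite{BoP}.

In \cite{Sta} the separation is obtained by extending a lemma of Grove and
Petersen \cite{GP} to orbifolds. That route uses volume comparison for cones, a
volume inequality for subsets of the sphere, Toponogov's Theorem for orbifolds,
and facts about spherical space forms. None of these is needed here, although we
keep from \cite{Sta} the remark that an isotropy orbit sums to zero. The later
papers \cite{PS} and \cite{Pro} rely on Stanhope's separation lemma.

Main Theorem 2 can also be reached through Alexandrov geometry, once the diameter
bound is known. It follows from Harvey's finiteness theorem \cite{Har}, which
rests on Perelman's Stability Theorem, and from Fujioka's bound on the number of
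extremal subsets \cite{Fuj}. The shortest earlier route we know is Perelman's
adaptation of an argument of Danzer and Gr\"unbaum, which bounds the number of
extremal points in nonnegative curvature; see \cite{Leb} and
\cite[Theorem 9.9]{KLP}. The case of a negative curvature bound is an exercise in
\cite{KLP}. That argument has the merit of needing no volume bound. However, it
requires the global Toponogov Theorem on the singular space, which is applied to
place midpoints in Voronoi domains and again to compare volumes. Our second step
needs only the first and second variation formulas, and its one curvature
estimate takes place along a single geodesic in the manifold of regular points.

\section{Riemannian Orbifolds}\label{background}

We follow the conventions of \cite{Sta}. In particular, local groups have fixed
point sets of codimension at least two, so we may assume that the dimension $n$
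is at least two. The singular set of $O$ is denoted by $\Sigma_O$. Its complement
is a Riemannian manifold with the same volume as $O$.

Each $p\in O$ has a \emph{normal chart} $\pi:B\to O$. Here $B$ is a small ball
about $0$ in $\R^n$, carrying the lifted metric in normal coordinates. The
isotropy group $\Ga_p$ acts on $B$ as a finite subgroup of $O(n)$, and $\pi$
identifies $B/\Ga_p$ with a ball about $p$. The map $\pi$ does not increase
distances.

A \emph{segment} is a length minimizing path of unit speed. Any two points of $O$
are joined by a segment, and segments lift locally to geodesics. A segment
leaving $p$ has the form $t\mapsto\pi(tu)$ for small $t$. We call the unit vector
$u$ a \emph{direction} of the segment. The vectors $\ga u$, $\ga\in\Ga_p$, are
directions of the same segment.

Multiplying the metric by $\max\{1,-\kp\}$ divides all eigenvalues by this
constant. It therefore suffices to prove both theorems for $\kp=-1$.

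\section{Comparison Geometry Tools}\label{comparison}

Let $V(r)$ be the volume of an $r$-ball in $n$-dimensional hyperbolic space. We
use the Bishop--Gromov Theorem in the form given by Borzellino
\cite[Proposition 20]{Bor}; see also \cite[Theorem 3.11]{BaP}.

\begin{theorem}\label{bg}
If $\Rc\ge-(n-1)$ on $O$ and $p\in O$, then $\vol B(p,r)/V(r)$ is non-increasing
in $r$ and tends to $1/|\Ga_p|$ as $r\to0$.
\end{theorem}

We also need the Jacobian estimate of \cite{HK} for tubes about a geodesic. We
include its proof to make clear that completeness plays no role.

Let $\sigma:(0,\ell)\to M$ be an embedded unit speed geodesic in a Riemannian
$n$-manifold. Identify its normal bundle with $(0,\ell)\times\R^{n-1}$ by
parallel transport. On the open set where it is defined, let
$\Phi(s,v)=\exp_{\sigma(s)}v$.

\begin{lemma}\label{jacobian}
Suppose $M$ has sectional curvature at least $-1$. If $v\ne0$ and
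$t\mapsto\Phi(s,tv)$, $0\le t\le1$, is a shortest path from $\sigma$ to
$\Phi(s,v)$, then
\[
|\det d\Phi_{(s,v)}|\le\cosh|v|\,\Bigl(\frac{\sinh|v|}{|v|}\Bigr)^{n-2}.
\]
\end{lemma}

\begin{proof}
Let $c(t)=\Phi(s,tv/|v|)$. Take parallel orthonormal fields $E_1,\dots,E_{n-1}$
normal to $c$, with $E_1(0)=\sigma'(s)$. Let $Y_i$ be the Jacobi fields with
$Y_1(0)=E_1(0)$, $Y_1'(0)=0$, and $Y_i(0)=0$, $Y_i'(0)=E_i(0)$ for $i\ge2$. Put
$\theta=\det\langle Y_i,E_j\rangle$. The Jacobian in question is
$|\theta(|v|)|/|v|^{n-2}$, and $\theta(t)\sim t^{n-2}$ as $t\to0$. A shortest
path from $\sigma$ has no interior focal points, so $\theta>0$ on $(0,|v|)$.

Fix $r\in(0,|v|)$, and let $I$ be the index form of $c$ on $[0,r]$. If $Z_i$ is
the linear combination of the $Y_j$ with $Z_i(r)=E_i(r)$, then
\[
\frac{\theta'(r)}{\theta(r)}=\sum_i\langle Z_i'(r),Z_i(r)\rangle=\sum_i I(Z_i,Z_i).
\]
By the index lemma, $Z_i$ minimizes $I$ among normal fields which are tangent to
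$\sigma$ at $0$ and equal $E_i(r)$ at $r$. Compare it with $f_iE_i$, where
$f_1=\cosh t/\cosh r$ and $f_i=\sinh t/\sinh r$ for $i\ge2$. The curvature bound
gives
\[
\frac{\theta'(r)}{\theta(r)}\le\sum_i\int_0^r\bigl(f_i'^2+f_i^2\bigr)\,dt
=\tanh r+(n-2)\coth r .
\]
Thus $\theta(t)/(\cosh t\,\sinh^{n-2}t)$ is non-increasing. It tends to $1$ as
$t\to0$, so it is at most $1$ on $(0,|v|]$.
\end{proof}

\section{Spectral Geometry Tools}\label{spectral}

Write $Spec(O)$ as $0=\ld_1\le\ld_2\le\cdots$, and let $N(\ld)$ be the number of
indices $j$ with $\ld_j\le\ld$. We need two facts about this function.

The first is Weyl's formula
\[
N(\ld)\sim(2\pi)^{-n}\omega_n(\vol O)\,\ld^{n/2}\qquad(\ld\to\infty).
\]
See \cite{Far}, or the heat trace asymptotics of \cite{DGGW}, which do not assume
orientability. It shows that $Spec(O)$ determines $n$ and $\vol O$.

The second is the min-max principle. If $\int|\nabla f|^2\le\ld\int f^2$ for all
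$f$ in a $k$-dimensional space of Lipschitz functions, then $k\le N(\ld)$.
Lipschitz functions are admissible here because they lie in the first Sobolev
space \cite[Section 4]{BaP}.

\section{Bounding the Diameter and the Isotropy}\label{diameter}

For $\ve>0$ set
\[
\Lambda(\ve)=\frac{16\,V(\ve/2)}{\ve^2\,V(\ve/4)},\qquad P(\ve)=N(\Lambda(\ve)).
\]
The function $P$ is determined by $Spec(O)$.

\begin{prop}\label{packing}
Suppose $\Rc\ge-(n-1)$ on $O$. If $x_1,\dots,x_k\in O$ are at pairwise distance
at least $\ve$, then $k\le P(\ve)$. In particular, the diameter of $O$ is less
than $P(1)$.
\end{prop}

\begin{proof}
The function $f_i=\max\{\ve/2-d(x_i,\cdot),0\}$ is $1$-Lipschitz, vanishes off
$B(x_i,\ve/2)$, and is at least $\ve/4$ on $B(x_i,\ve/4)$. By Theorem \ref{bg},
\[
\frac{\int|\nabla f_i|^2}{\int f_i^2}
\le\frac{16\vol B(x_i,\ve/2)}{\ve^2\vol B(x_i,\ve/4)}\le\Lambda(\ve).
\]
The balls $B(x_i,\ve/2)$ are disjoint, so the same bound holds on the
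$k$-dimensional span of the $f_i$. Hence $k\le P(\ve)$. A segment of length
$P(1)$ would contain $P(1)+1$ points at pairwise distance at least $1$, so there
is no such segment.
\end{proof}

\begin{mainone}
Fix $\kp\in\R$, and let $\cs$ be a family of isospectral Riemannian orbifolds
with $\Rc\ge(n-1)\kp$. The isotropy groups occurring in members of $\cs$ fall
into finitely many isomorphism classes.
\end{mainone}

\begin{proof}
Take $\kp=-1$ and $D=P(1)$. For $O\in\cs$ and $p\in O$, Proposition \ref{packing}
and Theorem \ref{bg} give
\[
\vol O=\vol B(p,D)\le V(D)/|\Ga_p|.
\]
So $|\Ga_p|\le V(D)/\vol O$, a number determined by the common spectrum. Up to
isomorphism there are finitely many groups of at most this order.
\end{proof}

\section{Counting Isolated Singular Points}\label{isolated}

We begin with the reason that the ends of the tube can be ignored.

\begin{lemma}\label{perp}
Let $\alpha$ and $\beta$ be segments leaving an isolated singular point $p$, with
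directions $u$ and $w$. If $p$ is a point of $\alpha$ nearest to the far end of
$\beta$, then $\langle u,w\rangle=0$.
\end{lemma}

\begin{proof}
Work in a normal chart at $p$, and fix a small $\ve>0$. By the triangle
inequality, $p$ is also a point of $\alpha$ nearest to $\beta(\ve)=\pi(\ve w)$.
For every $\ga\in\Ga_p$ we have $\alpha(t)=\pi(t\ga u)$ for small $t\ge0$. So the
distance in the chart from $\ve w$ to $t\ga u$ is at least $\ve$, with equality
at $t=0$. The first variation formula gives
\[
\langle\ga u,w\rangle\le0\qquad\text{for all }\ga\in\Ga_p .
\]
The vector $\sum_\ga\ga u$ is fixed by $\Ga_p$. It must vanish, since a nonzero
fixed vector would give a ray of singular points leaving $p$. The numbers
$\langle\ga u,w\rangle$ therefore sum to zero, and so each of them is zero.
\end{proof}

It follows that \emph{no segment has an isolated singular point in its interior}.
Otherwise Lemma \ref{perp} would apply to its two halves. They would lift to
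geodesics meeting at a right angle, and cutting the corner would shorten the
segment. (This is a special case of \cite[Proposition 15]{Bor}.)

\begin{prop}\label{separation}
Suppose $O$ has only isolated singular points, sectional curvature at least $-1$,
and diameter at most $D$. Then any two singular points $p\ne q$ satisfy
\[
\vol O\le\omega_{n-1}(\sinh D)^{n-1}\,d(p,q).
\]
\end{prop}

\begin{proof}
Let $\sigma:[0,\ell]\to O$ be a segment from $p$ to $q$. Its interior lies in the
manifold $M=O-\Sigma_O$, so we may define $\Phi$ as in Section \ref{comparison}.
For each $x\in M$ not on $\sigma$, choose a nearest point $\sigma(s)$ and a
segment $c$ from $\sigma(s)$ to $x$. Except possibly for its initial point, $c$
is a geodesic of $M$.

The points $x$ with $s=0$ form a null set. Indeed, let $u$ be a direction of
$\sigma$ at $p$. By Lemma \ref{perp}, such a point is $\exp_p w$ for some nonzero
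$w$ in the hyperplane $u^\perp$. Here $\exp_pw$ is the point reached at time $1$
by continuing $t\mapsto\pi(tw)$, $t>0$, as a geodesic of $M$. This map is smooth
on the open subset of $\R^n-\{0\}$ where it is defined, so the image of $u^\perp$
has measure zero. The same argument at $q$ disposes of the points with $s=\ell$.

If $0<s<\ell$, then $c$ lies in $M$ and is perpendicular to $\sigma$. Thus almost
every point of $O$ lies in $\Phi(W)$, where $W$ is the Borel set
\[
W=\{(s,v)\in\operatorname{Domain}(\Phi):0<|v|=d(\Phi(s,v),\sigma)\}.
\]
At each point of $W$ we have $|v|\le D$, and Lemma \ref{jacobian} applies. By the
area formula,
\begin{align*}
\vol O\le\int_W|\det d\Phi|
&\le\ell\,(n-1)\,\omega_{n-1}\int_0^D\cosh t\,\sinh^{n-2}t\,dt\\
&=\ell\,\omega_{n-1}(\sinh D)^{n-1}.\qedhere
\end{align*}
\end{proof}

\begin{maintwo}
Fix $\kp\in\R$, and let $O$ be a Riemannian orbifold with sectional curvature at
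least $\kp$ whose singular points are all isolated. The number of singular points
of $O$ is at most a constant determined by $Spec(O)$ and $\kp$.
\end{maintwo}

\begin{proof}
Take $\kp=-1$, so that $\Rc\ge-(n-1)$. By Proposition \ref{packing} the diameter
of $O$ is less than $D=P(1)$. By Proposition \ref{separation} the singular points
are at pairwise distance at least
\[
\delta=\frac{\vol O}{\omega_{n-1}(\sinh D)^{n-1}} .
\]
By Proposition \ref{packing} again, there are at most $P(\delta)$ of them. Since
$n$, $\vol O$ and $P$ are determined by $Spec(O)$, so is this bound.
\end{proof}

\end{document}
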